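\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Se}{\mathcal{S}_{\mathrm{even}}}
\newcommand{\im}{\operatorname{Im}}

\title[Perturbed Fourier interpolation in the Schwartz class]{A short proof of the Schwartz regularity of perturbed Fourier interpolation formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cassese and Ramos showed that the Radchenko--Viazovska formula persists, with Schwartz basis functions and convergence in the Schwartz topology, when the nodes $\sqrt n$ are moved to $\sqrt{n+\varepsilon_n}$ with $|\varepsilon_n|<c(1+n)^{-5/4-\delta}$. We give an elementary proof of their theorem, which also lowers the exponent $5/4$ to $1$.

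The proof has two parts: (i) a maximum principle, which replaces the modular form estimates for the basis functions; (ii) a Neumann series converging in the Schwartz space itself, which replaces Fredholm theory. The only interpolation result we use is the unperturbed theorem of Radchenko and Viazovska.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and background}
A Fourier interpolation formula rebuilds a function $f$ from discrete samples of $f$ and of its Fourier transform $\widehat f(\xi)=\int_\R f(x)e^{-2\pi ix\xi}\,dx$. The model example concerns the space $\Se$ of even Schwartz functions, and rests on the following description of their values at square roots of integers.

\begin{theoremA}[{\cite[Theorem 2]{RV}}]\label{thm:RV}
The map $f\mapsto\big((f(\sqrt n))_{n\ge0},(\widehat f(\sqrt n))_{n\ge0}\big)$ is a linear bijection from $\Se$ onto the space of pairs $(u,v)$ of rapidly decreasing sequences with $\sum_{n\in\Z}u_{n^2}=\sum_{n\in\Z}v_{n^2}$.
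\end{theoremA}

A cohomological approach to this theorem is given in \cite{GV}. The corresponding formula of Radchenko and Viazovska is
\begin{equation}\label{eq:RV}
f=\sum_{n\ge0}\Big(f(\sqrt n)\,a_n+\widehat f(\sqrt n)\,\widehat a_n\Big),\qquad f\in\Se,
\end{equation}
for certain functions $a_n\in\Se$.

Ramos and Sousa \cite{RS} discovered that the nodes in \eqref{eq:RV} can be moved. They allow nodes $\sqrt{n+\varepsilon_n}$ with $\varepsilon_n$ of size $n^{-5/4}$, up to a logarithm, and obtain basis functions with a fixed polynomial rate of decay. Ramos and Stoller \cite{RSt} treated radial functions in every dimension, under a condition on $\varepsilon_n$ that becomes stronger as more regularity is requested. Cassese and Ramos then reached the Schwartz class.

\begin{theoremA}[{\cite[Theorem 1.2]{CR}}]\label{thm:CR}
Let $\delta>0$, let $c>0$ be small, and suppose that $|\varepsilon_n|<c(1+n)^{-5/4-\delta}$ for $n\ge0$. Then there are Schwartz functions $h_n,g_n$ such that each $f\in\Se$ has the expansion
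\[
f=\sum_{n\ge0}\Big(f(\sqrt{n+\varepsilon_n})\,h_n+\widehat f(\sqrt{n+\varepsilon_n})\,g_n\Big).
\]
The expansion is absolutely convergent in the Schwartz topology, and it is unique.
\end{theoremA}

Here $\varepsilon_0\ge0$, so that the first node is real. For uniqueness the two terms with $n=0$ are merged, as in \cite[\S3.2]{CR}; see Section \ref{ssec:origin}.

The proof in \cite{CR} starts from the pointwise bounds on $a_n$ in \cite{RS}, which build on the modular form estimates of \cite{RV,BRS}. It continues with Hilbert--Schmidt estimates on a scale of sequence spaces and the theory of sc-Fredholm operators, and then moves the node at the origin by a separate perturbation of Schauder frames.

\subsection{Main result}
We prove the following stronger form of Theorem \ref{thm:CR} without any of these tools.

\begin{theorem}\label{thm:main}
For each $\delta>0$ there is $c>0$ with the following property. Let $x_n=\sqrt{n+\varepsilon_n}$ and $\xi_n=\sqrt{n+\tilde\varepsilon_n}$, where $\varepsilon_n,\tilde\varepsilon_n$ are real, $\varepsilon_0,\tilde\varepsilon_0\ge0$, and
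\[
|\varepsilon_n|,\ |\tilde\varepsilon_n|\le c(1+n)^{-1-\delta},\qquad n\ge0.
\]
Then there are $h_n,g_n\in\Se$, with $h_0=g_0$, such that
\begin{equation}\label{eq:main}
f=\sum_{n\ge0}\Big(f(x_n)\,h_n+\widehat f(\xi_n)\,g_n\Big)\qquad\text{for all }f\in\Se,
\end{equation}
with absolute convergence in the Schwartz topology. The expansion is unique in two senses:
\begin{enumerate}
\item[(i)] if $f=\alpha_0h_0+\sum_{n\ge1}(\alpha_nh_n+\beta_ng_n)$ in $\Se$, then $\alpha_0=f(x_0)+\widehat f(\xi_0)$, and $\alpha_n=f(x_n)$, $\beta_n=\widehat f(\xi_n)$ for $n\ge1$;
\item[(ii)] no other family with $h_0=g_0$ satisfies \eqref{eq:main}.
\end{enumerate}
\end{theorem}

In particular the Schwartz conclusion holds in the whole range of \cite{RS}, which is reached in \cite[\S6.1]{CR} only under a closed-range hypothesis.

To prove the theorem we let $K$ be the error made by feeding the perturbed samples into \eqref{eq:RV}. This operator is a contraction in one weighted norm, and it gains a fixed amount of decay in every such norm. Its Neumann series therefore converges in all of them. The operator is the one used in \cite{RSt}, and also in \cite{CR} for rapidly decaying perturbations. A gain of decay also appears in \cite{CR}, for sequence spaces, as a way to verify the sc-Fredholm property. Our point is that the gain, applied to the Neumann series, already finishes the proof.

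To estimate $K$ we need an averaged bound on the derivatives $a_n'$. Following Hecke's classical method, as do \cite{RV,BRS,RS,RSt}, we bound a generating function, whose functional equation comes from \cite{RV}. Finer mean square estimates for $a_n+\widehat a_n$ itself can be found in \cite{BBRSS}. In these works the generating function is estimated on a fundamental domain through an explicit modular kernel, and the estimate is then carried along orbits of the theta group. We instead use the functional equation once, at a point where a weighted supremum is attained. The auxiliary weight is the usual Phragm\'en--Lindel\"of device.

Section \ref{sec:prelim} sets up the basis and the norms. Section \ref{sec:bounds} contains the bound on the basis functions, and Section \ref{sec:proof} the proof of Theorem \ref{thm:main}. Two comments follow in Section \ref{sec:remarks}.

\section{Preliminaries}\label{sec:prelim}

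\subsection{The Radchenko--Viazovska basis}
Let $\mathfrak s$ be the Fr\'echet space of rapidly decreasing sequences indexed by $n\ge1$, with unit vectors $\mathbf e_n$. Define
\[
R:\Se\to\C\oplus\mathfrak s\oplus\mathfrak s,\qquad
Rf=\Big(f(0)+\widehat f(0),\ (f(\sqrt n))_{n\ge1},\ (\widehat f(\sqrt n))_{n\ge1}\Big).
\]
The constraint in Theorem \ref{thm:RV} merely prescribes $u_0-v_0$. Hence $R$ is a continuous bijection, and $R^{-1}$ is continuous by the open mapping theorem.

Put $a_0=R^{-1}(1,0,0)$, and $a_n=R^{-1}(0,\mathbf e_n,0)$ for $n\ge1$. Replacing $f$ by $\widehat f$ swaps the last two entries of $Rf$, so $\widehat a_0=a_0$ and $\widehat a_n=R^{-1}(0,0,\mathbf e_n)$. By continuity of $R^{-1}$, for each continuous seminorm $p$ on $\Se$ there is $k\ge0$ such that
\begin{equation}\label{eq:poly}
p(a_n)+p(\widehat a_n)\lesssim_p(1+n)^k.
\end{equation}
Expanding $Rf$ in unit vectors gives \eqref{eq:RV}, with absolute convergence in $\Se$. We shall need no information about the size of $k$.

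\subsection{A scale of norms}
For $s\ge1$ and $f\in\Se$, let
\[
\|f\|_s=\sup_{x\in\R}\,(1+|x|)^s\big(|f'(x)|+|\widehat f{}'(x)|\big).
\]
These norms are continuous and increase with $s$.

\begin{lemma}\label{lem:norms}
The norms $\|\cdot\|_s$ define the topology of $\Se$.
\end{lemma}

\begin{proof}
Integrating from infinity gives $|f(x)|+|\widehat f(x)|\lesssim_s\|f\|_{s+1}(1+|x|)^{-s}$. Thus $\|f^{(l)}\|_{L^\infty}\lesssim_l\|f\|_{l+3}$, by Fourier inversion. After $l$ integrations by parts,
\[
\|x^jf^{(l)}\|_{L^2}^2\lesssim_{j,l}\|(1+|x|)^{2j}f\|_{L^1}\max_{r\le2l}\|f^{(r)}\|_{L^\infty}\lesssim_{j,l}\|f\|_{2j+2l+3}^2 .
\]
The seminorms on the left define the Schwartz topology.
\end{proof}

\subsection{Notation and conventions}
Functions are complex-valued; Theorem \ref{thm:RV} extends from real to complex functions by linearity. The symbol $\widehat f{}'$ means the derivative of $\widehat f$. Subscripts on $\lesssim$ list the parameters on which the constant may depend.

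Points of the upper half-plane $\C_+$ are written $\tau=u+iy$, and we set
\[
Q=\{\tau:\ |u|\le1,\ 0<y\le1\},\qquad \omega=\omega(\tau)=(-i\tau)^{-1/2},
\]
with the principal branch. The Gaussian $G_\tau(x)=e^{\pi i\tau x^2}$ has Fourier transform $\widehat G_\tau=\omega\,G_{-1/\tau}$.

\section{Bounds on the basis functions}\label{sec:bounds}

The only quantitative fact that we need about the basis is the following.

\begin{proposition}\label{prop:basis}
If $s\ge1$ and $\gamma>(s+3)/2$, then for all $x\in\R$,
\[
\sum_{n\ge0}(1+n)^{-\gamma}\big(|a_n'(x)|+|\widehat a_n'(x)|\big)\lesssim_{s,\gamma}(1+|x|)^{-s}.
\]
\end{proposition}

\subsection{A maximum principle}
The next lemma converts an unspecified polynomial bound, such as \eqref{eq:poly}, into one with a definite exponent.

\begin{lemma}\label{lem:max}
Let $A\ge1$, $k\ge0$, and $\varphi(\tau)=\sum_{n\ge1}c_ne^{\pi in\tau}$ with $|c_n|\le n^k$. Suppose that, for one fixed choice of sign,
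\begin{equation}\label{eq:hyp}
|\varphi(\tau)\pm\omega(\tau)\varphi(-1/\tau)|\le y^{-A},\qquad\tau\in Q.
\end{equation}
Then $|\varphi(\tau)|\lesssim_{A,k}y^{-A-1/2}$ on $\C_+$.
\end{lemma}

\begin{proof}
Put $\beta=A+\frac12$, $B=2^{\beta+k+1}$ and $\kappa=(1000B)^{-1/2}$. The bound on the coefficients gives
\begin{equation}\label{eq:apriori}
|\varphi(\tau)|\lesssim_k y^{-k-1}e^{-y}.
\end{equation}
For $t>0$ let $w(y)=y^\beta\min(1,y/t)^{k+1}$. By \eqref{eq:apriori} and $2$-periodicity, $w(\im\sigma)|\varphi(\sigma)|$ attains its maximum over $\C_+$ at some point $\tau=u+iy$ with $|u|\le1$. Write $m=|\varphi(\tau)|$. It suffices to show that
\begin{equation}\label{eq:goal}
m\lesssim_{A,k}y^{-\beta}.
\end{equation}
Indeed, the maximum is then bounded independently of $t$, and we may let $t\to0$.

If $y\ge\kappa^2$, then \eqref{eq:goal} follows from \eqref{eq:apriori}. Assume that $y<\kappa^2$. The maximality of $\tau$ gives
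\begin{align}
|\varphi(\sigma)|&\le(y/\im\sigma)^\beta\,m &&\text{if }\im\sigma\ge y,\label{eq:up}\\
|\varphi(\sigma)|&\le Bm &&\text{if }\im\sigma\ge y/2.\label{eq:near}
\end{align}

\smallskip
\noindent\textbf{Case 1:} $|\tau|\le1-\kappa\sqrt y$. The point $-1/\tau$ lies at the greater height $y/|\tau|^2$. By \eqref{eq:hyp} and \eqref{eq:up},
\[
m\le y^{-A}+|\tau|^{2\beta-1/2}m\le y^{-A}+(1-\kappa\sqrt y)\,m .
\]
Hence $m\le\kappa^{-1}y^{-\beta}$.

\smallskip
\noindent\textbf{Case 2:} $|\tau|>1-\kappa\sqrt y$. Now $-1/\tau$ is very close to $\tau$ modulo $2$. To see this, let $\zeta\in\{1,-1\}$ be the sign of $u$. Since $|u|\ge|\tau|-y$, we have
\[
|\tau-\zeta|\le1-|u|+y\le\kappa\sqrt y+2y\le3\kappa\sqrt y .
\]
Also $|\tau|\ge\frac12$, so the point $\sigma=2\zeta-1/\tau$ satisfies
\[
|\sigma-\tau|=\frac{|\tau-\zeta|^2}{|\tau|}\le18\kappa^2y<\frac y2 .
\]
By \eqref{eq:near} and the Schwarz lemma on the disc of radius $y/2$ about $\tau$,
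\[
|\varphi(-1/\tau)-\varphi(\tau)|=|\varphi(\sigma)-\varphi(\tau)|\le2Bm\,\frac{|\sigma-\tau|}{y/2}\le72B\kappa^2m\le\frac m{12}.
\]
As $|\omega|\le2$, hypothesis \eqref{eq:hyp} now yields $|1\pm\omega|\,m\le y^{-A}+m/6$. On the other hand, $|1-\omega^2|=|\tau-i|/|\tau|\ge1$ because $y\le\frac12$. Therefore $|1\pm\omega|\ge1/|1\mp\omega|\ge\frac13$, and $m\le6y^{-A}\le6y^{-\beta}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:basis}}
We first estimate the Gaussians. For all $t>0$,
\[
\sup_x\,(1+|x|)^s|x|e^{-\pi tx^2}\lesssim_st^{-1/2}+t^{-(s+1)/2}.
\]
We use this with $t=y$ for $G_\tau$, and with $t=y/|\tau|^2$ for $\widehat G_\tau$. For $\tau\in Q$ we have $y\le|\tau|\le\sqrt2$, so
\begin{equation}\label{eq:gauss}
\|G_\tau\|_s\lesssim_s y^{-(s+1)/2}+|\tau|^{-1/2}y^{-1/2}+|\tau|^{s-1/2}y^{-(s+1)/2}\lesssim_sy^{-(s+1)/2}.
\end{equation}

Fix a sign and let $b_n=a_n\pm\widehat a_n$. Formula \eqref{eq:RV}, applied to $G_\tau\pm\widehat G_\tau$, reads
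\begin{equation}\label{eq:fe}
\sum_{n\ge0}\big(e^{\pi in\tau}\pm\omega e^{-\pi in/\tau}\big)\,b_n=G_\tau\pm\widehat G_\tau\qquad\text{in }\Se .
\end{equation}
Now fix $x\in\R$, and set
\[
c_n=(1+|x|)^s\,b_n'(x),\qquad\varphi(\tau)=\sum_{n\ge1}c_ne^{\pi in\tau}.
\]
By \eqref{eq:poly} we have $|c_n|\le\|a_n\|_s\lesssim_s(1+n)^k$, where $k$ depends only on $s$. Differentiate \eqref{eq:fe} at $x$ and move the term $n=0$ to the right. Using \eqref{eq:gauss} and $|\omega|\le y^{-1/2}$, we get
\[
|\varphi(\tau)\pm\omega\varphi(-1/\tau)|\le\|G_\tau\|_s+(1+|\omega|)\|a_0\|_s\lesssim_sy^{-(s+1)/2},\qquad\tau\in Q.
\]
None of these constants depends on $x$. Lemma \ref{lem:max}, applied to a constant multiple of $\varphi$ with $A=(s+1)/2$, thus gives $|\varphi(\tau)|\lesssim_sy^{-s/2-1}$ uniformly in $x$.

By the Cauchy--Schwarz inequality and Parseval's identity at height $1/N$,
\[
\sum_{N\le n<2N}|c_n|\lesssim N^{1/2}\Big(\int_{-1}^1|\varphi(u+i/N)|^2\,du\Big)^{1/2}\lesssim_sN^{(s+3)/2}.
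\]
Summing over $N=1,2,4,\dots$ shows that $\sum_{n\ge0}(1+n)^{-\gamma}|c_n|\lesssim_{s,\gamma}1$. Adding the estimates for the two signs proves the proposition.\qed

\section{Schwartz regularity of the perturbed formula}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that $c\le\frac14$. Then
\begin{equation}\label{eq:nodes}
|x_n-\sqrt n|,\ |\xi_n-\sqrt n|\le\sqrt c\,(1+n)^{-3/2-\delta}\le\tfrac12,\qquad n\ge0.
\end{equation}
This is clear for $n=0$, and for $n\ge1$ it follows from $|x_n-\sqrt n|\le|\varepsilon_n|/\sqrt n$ and its analogue for $\xi_n$. In particular the sampling map
\[
\widetilde Rf=\Big(f(x_0)+\widehat f(\xi_0),\ (f(x_n))_{n\ge1},\ (\widehat f(\xi_n))_{n\ge1}\Big)
\]
is continuous from $\Se$ to $\C\oplus\mathfrak s\oplus\mathfrak s$. Let $K=I-R^{-1}\widetilde R$. Explicitly,
\[
Kf=\sum_{n\ge0}\big(p_na_n+q_n\widehat a_n\big),\qquad p_n=f(\sqrt n)-f(x_n),\quad q_n=\widehat f(\sqrt n)-\widehat f(\xi_n).
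\]

\smallskip
\noindent\textbf{Step 1: $K$ gains decay.} Let $s\ge1$. If $|x-\sqrt n|\le\frac12$, then $1+|x|\ge\frac12\sqrt{1+n}$. Hence \eqref{eq:nodes} and the mean value inequality give
\[
|p_n|+|q_n|\le2^{s+1}\sqrt c\,(1+n)^{-\gamma}\|f\|_s,\qquad\gamma=\frac{s+3}2+\delta .
\]
Moreover,
\[
|(Kf)'(x)|+|(\widehat{Kf})'(x)|\le\sum_{n\ge0}\big(|p_n|+|q_n|\big)\big(|a_n'(x)|+|\widehat a_n'(x)|\big).
\]
Since $\gamma>(s+\delta+3)/2$, Proposition \ref{prop:basis} applies with $s+\delta$ in place of $s$. We obtain
\begin{equation}\label{eq:gain}
\|Kf\|_{s+\delta}\le C_{s,\delta}\sqrt c\,\|f\|_s,\qquad s\ge1 .
\end{equation}

\smallskip
\noindent\textbf{Step 2: $I-K$ is invertible.} Choose $c$ so that $C_{1,\delta}\sqrt c\le\frac12$. Then $\|Kf\|_1\le\frac12\|f\|_1$. For integers $j\ge r\ge1$, applying \eqref{eq:gain} $r$ times gives
\[
\|K^jf\|_{1+r\delta}\lesssim_{r,\delta}\|K^{j-r}f\|_1\le2^{r-j}\|f\|_1 .
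\]
By Lemma \ref{lem:norms}, the series $\sum_{j\ge0}K^jf$ converges absolutely in $\Se$ and depends continuously on $f$. It defines a two-sided inverse of $I-K$. Consequently $\widetilde R=R(I-K)$ is a topological isomorphism of $\Se$ onto $\C\oplus\mathfrak s\oplus\mathfrak s$.

\smallskip
\noindent\textbf{Step 3: the expansion.} Let $h_n=(I-K)^{-1}a_n$ and $g_n=(I-K)^{-1}\widehat a_n$, so that $h_0=g_0$. The series
\[
(I-K)f=\sum_{n\ge0}\big(f(x_n)\,a_n+\widehat f(\xi_n)\,\widehat a_n\big)
\]
converges absolutely in $\Se$ by \eqref{eq:poly}. Applying the continuous operator $(I-K)^{-1}$ gives \eqref{eq:main}, with absolute convergence.

Finally, $\widetilde Rh_0=(1,0,0)$, while $\widetilde Rh_n=(0,\mathbf e_n,0)$ and $\widetilde Rg_n=(0,0,\mathbf e_n)$ for $n\ge1$. Applying $\widetilde R$ to the series in (i) therefore identifies its coefficients. For (ii), suppose that $h_n^*,g_n^*$ satisfy \eqref{eq:main}, with $h_0^*=g_0^*$. Taking $f=h_n$ and $f=g_n$ in that formula gives $h_n=h_n^*$ and $g_n=g_n^*$.
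\end{proof}

\section{Comments and remarks}\label{sec:remarks}

\subsection{The normalisation at the origin}\label{ssec:origin}
Uniqueness fails without a condition such as $h_0=g_0$. Applying the functional $f\mapsto f(x_0)-\widehat f(\xi_0)$ to \eqref{eq:main} produces a linear relation among the samples. It is nontrivial, because the coefficients of $f(x_0)$ and $\widehat f(\xi_0)$ in it differ by $2$. This relation, multiplied by any fixed even Schwartz function, may be added to \eqref{eq:main}. For the unperturbed nodes it is the Poisson summation formula.

\subsection{Theorem \ref{thm:CR} from the known pointwise bounds}
Section \ref{sec:bounds} serves to avoid quoting estimates for the basis, and to improve the exponent. One may instead accept, as \cite{CR} does, the estimates of \cite{RS}. These give
\[
|a_n'(x)|+|\widehat a_n'(x)|\lesssim n^{3/4}\log^3(1+n)\,e^{-c_0|x|/\sqrt n},\qquad n\ge1,
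\]
for some $c_0>0$. Then $\|a_n\|_s\lesssim_sn^{s/2+3/4}\log^3(1+n)$, and the conclusion of Proposition \ref{prop:basis} for $\gamma>s/2+7/4$ follows from the triangle inequality. Under the hypothesis of Theorem \ref{thm:CR}, Step 1 runs with $\gamma=s/2+7/4+\delta$, which again gives \eqref{eq:gain}. With the inputs of \cite{CR}, the proof of Theorem \ref{thm:CR} thus reduces to Lemma \ref{lem:norms} and Section \ref{sec:proof}.

\end{document}
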